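# Balancing Bounded Treewidth Circuits, One Gate at a Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jansen and Sarma proved that a multiplicatively disjoint arithmetic circuit of size $s$ and treewidth $k$ has an equivalent formula of depth $O(k^2\log s)$. We give a short, self-contained proof with the better bound $4(k+1)\log(2s)$. It rests on one observation: deleting a gate from the circuit's graph costs only four levels of formula depth. Their Boolean, multilinear and bounded-chain balancing theorems follow in a paragraph each. As a separate application, we show that over infinite fields, constant-width circuits of polynomial size and formal degree have polynomial-size formulas. This answers a question of Mahajan and Rao over those fields.

## 1. Introduction

### Definitions

Logarithms are to base 2. A *circuit* over a commutative ring with identity is a directed acyclic graph with two kinds of nodes. *Inputs* are labelled by variables or constants. *Gates* are labelled $+$ or $\times$ and have two arguments. We use the same letter for a node and the polynomial it computes.

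The *size* is the number of gates, and the *depth* is the largest number of gates on a directed path. A *formula* is a circuit that is a tree directed towards its output. A node $u$ is *below* $v$ if there is a directed path, possibly of length zero, from $u$ to $v$.

A circuit is *multiplicatively disjoint* (md) if no gate is below both arguments of a product gate. The *graph* of a circuit is the undirected graph induced on its gates. The usual definitions [JS, MP] also count inputs in both places. Ignoring inputs only weakens our hypotheses.

A graph has *treewidth* at most $k$ if there is a tree whose nodes carry *bags* of at most $k+1$ vertices, such that each edge lies in a bag and the bags containing any given vertex form a nonempty subtree. Deleting vertices does not increase treewidth.

### Previous results

The main theorem of Jansen and Sarma [JS, Theorems 3.1 and 1.2] converts an md circuit of size $s$ and treewidth $k$ into a formula of size $s^{O(k^2)}$ and depth $O(k^2\log s)$. It extends the formula-balancing theorems of Spira [Sp] and Brent [Br].

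Their proof first balances the tree decomposition using a theorem of Bodlaender, then normalizes the circuit against that decomposition. A recursive procedure builds formulas with symbolic boundary variables and repeatedly rewrites them by multilinear interpolation. A double induction proves correctness, and a separate analysis bounds the size. Finally, Brent's theorem converts the size bound into a depth bound.

For *Boolean* circuits, Gál and Jang [GJ] obtained depth $O(k\log s)$ by extending Spira's argument to circuits with small separators or segregators. That result concerns Boolean functions and does not give identities between polynomials. For the arithmetic theorem, I know of no earlier proof simpler than that of [JS], and no better bound for general md circuits of small treewidth.

### What is new

**Theorem 1.** *In an md circuit of size $s\ge1$ and treewidth at most $k$, every node has an equivalent formula of depth at most $4(k+1)\log(2s)$, and hence of size at most $(2s)^{4(k+1)}$.*

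This is the Jansen–Sarma theorem with $k^2$ improved to $k$. Since formulas are md and have treewidth at most 1, it gives their equality $\text{md-VP}[tw=O(1)]=\mathrm{VNC}^1$. Here $\mathrm{VNC}^1$ is the class of polynomial families with formulas of logarithmic depth.

The proof uses two classical ingredients, both proved below. One is the identity $f=A+Bg$ behind Brent's theorem. The other is the existence of a separating bag [RS].

The simplification is to apply the identity to one *arbitrary* gate, without requiring that gate to split the circuit. All the resulting subproblems are ordinary circuits on the same smaller graph, so no boundary variables need to be carried through the recursion. No balanced decomposition, normal form or separate size analysis is needed. Brent's logarithmic depth bound is not assumed, and comes out as the case $k=1$.

Section 2 is the entire proof. Sections 3 and 4 are applications.

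## 2. Proof of Theorem 1

For a graph $G$, let $D(G)$ be the least nonnegative integer such that every node of every md circuit with graph $G$ has a formula of depth at most $D(G)$. Unfolding a circuit into a formula shows that $D(G)\le|V(G)|$. In particular, $D(\emptyset)=0$.

**(A) $D(G)$ is at most the maximum of $D(H)$ over the components $H$ of $G$.**

Indeed, all gates below a given gate lie in its component.

**(B) $D(G)\le D(G-g)+4$ for every vertex $g$.**

Take an md circuit with graph $G$ and a node $f$. Write $g=a\circ b$, where $\circ$ is $+$ or $\times$. Turn $g$ into an input labelled by a new variable $z$. Every node now has degree at most 1 in $z$, because at most one argument of each product involves $z$. In particular, node $f$ now computes $f_0+z(f_1-f_0)$, where $f_c$ is its value at $z=c$. Substituting $a\circ b$ for $z$ recovers the original polynomial:

$$
f=f_0+(a\circ b)\times\bigl(f_1+(-1)\times f_0\bigr). \tag{1}
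$$

Turning $g$ into the constant 0 or 1 gives an md circuit with graph $G-g$. These two circuits compute $f_0$ and $f_1$. They also still compute $a$ and $b$, since $g$ is below neither. So $f_0,f_1,a,b$ all have formulas of depth at most $D(G-g)$, and (1) adds at most four levels.

**(C) In a graph with $n\ge1$ vertices and treewidth at most $k$, one can delete at most $k+1$ vertices so that each remaining component has at most $n/2$ vertices.**

Root the decomposition tree $T$, and assign each vertex to the highest node whose bag contains it. Let $t$ be a lowest node whose subtree is assigned more than $n/2$ vertices, and delete the vertices in its bag. Each remaining component occurs only in the bags of one component of $T-t$. By the choice of $t$, each component of $T-t$ is assigned at most $n/2$ vertices.

**Conclusion.** We show by induction on $n\ge1$ that $D(G)\le4(k+1)\log(2n)$ for every $n$-vertex graph of treewidth at most $k$. Delete the vertices given by (C) one at a time using (B). Then apply (A) and the induction hypothesis to the remaining components, if any. This gives

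$$
D(G)\le4(k+1)+4(k+1)\log n=4(k+1)\log(2n).\qquad\blacksquare
$$

**Remark.** The *treedepth* $\mathrm{td}(G)$ [NO] is 0 for the empty graph, the maximum over components for a disconnected graph, and $1+\min_g\mathrm{td}(G-g)$ for a connected graph. Thus (A) and (B) give $D(G)\le4\,\mathrm{td}(G)$. The rest of the proof is the standard bound on treedepth in terms of treewidth [BGHK].

Conversely, a formula of depth $d$ is an md circuit of treedepth at most $d$. So the least formula depth of a polynomial equals, within a factor of 4, the least treedepth of an md circuit computing it.

## 3. The other balancing theorems of Jansen and Sarma

### Boolean circuits

The same proof gives the Gál–Jang bound, and hence [JS, Theorem 1.1].

**Corollary 2.** *A Boolean circuit over $\{\wedge,\vee,\neg\}$ with fan-in at most two, size $s\ge1$ and treewidth at most $k$ has an equivalent formula of depth at most $4(k+1)\log(2s)$.*

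*Proof.* Define $D$ using all such Boolean circuits, and replace (1) by Spira's identity

$$f=(g\wedge f_1)\vee(\neg g\wedge f_0),$$

with $g$ written in terms of its arguments. This needs no disjointness and adds at most four levels. ∎

### Multilinear circuits

Let $\mathrm{Var}(v)$ be the set of variables labelling inputs below $v$. A circuit is *syntactically multilinear* (sm) if the two arguments of each product have disjoint Var sets. The next result gives [JS, Theorem 1.3].

**Corollary 3.** *An sm circuit of size $s\ge1$ and treewidth at most $k$ has an equivalent sm formula of depth at most $4(k+1)\log(2s)$.*

*Proof.* As in [JS], turn every gate with no variable below it into a constant input. The circuit is now md, since a gate below both arguments of a product would give them a common variable.

Repeat Section 2, defining $D$ using circuits that are both md and sm, and requiring the formulas to be sm. Unfolding preserves sm, and turning a gate into a constant preserves both properties. It remains to make the formula (1) sm.

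If a variable does not occur in the polynomial computed by a formula, we may replace it by 0 throughout that formula (cf. [Ra]). So it suffices that the two factors of each product in (1) share no variable *as polynomials*. This is clear for $(-1)\times f_0$, and holds by hypothesis for $a\times b$.

For the remaining product, let $B_v$ be the coefficient of $z$ at node $v$, so that $B_f=f_1-f_0$. We claim that $B_v$ involves no variable of $\mathrm{Var}(g)$, with Var taken in the original circuit. This holds at inputs and is preserved by sums. At a product $v=u\times u'$, either $B_v=0$ or $g$ is below exactly one argument, say $u$. In that case $B_v=B_u u'$, and $\mathrm{Var}(u')$ is disjoint from $\mathrm{Var}(u)\supseteq\mathrm{Var}(g)$. The claim follows by induction. ∎

### Iterated multiplication chains

A *chain of length $m$* is a sequence of gates $g_0,\dots,g_m$ in which, for each $i\ge1$, the gate $g_i$ is a product and $g_{i-1}$ is below both its arguments.

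A circuit has *width* at most $w$ if its gates can be partitioned into layers of at most $w$ gates, so that each argument of a gate is an input or lies in the preceding layer. Taking unions of consecutive layers as bags shows that its treewidth is at most $2w-1$.

For width $w$ and chains of length at most $M\ge1$, Jansen and Sarma obtain depth $O(w^4M\log s)$ [JS, Theorems 4.3 and 1.5]. We improve $w^4$ to $w$ and require only bounded treewidth.

**Corollary 4.** *A circuit of size $s\ge1$ and treewidth at most $k$, whose chains have length at most $M$, has an equivalent formula of depth at most $4(M+1)(k+1)\log(2s)$.*

*Proof.* Let the *rank* of a gate be the greatest length of a chain starting there. If a gate $h$ is below $g$, then $\mathrm{rank}(h)\ge\mathrm{rank}(g)$. The inequality is strict if $g$ is a product and $h$ is below both its arguments. Hence the gates of any one rank form an md circuit when their arguments of higher rank are treated as new variables. Apply Theorem 1 to each of these at most $M+1$ circuits, and substitute the formulas into one another. ∎

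## 4. Constant width and polynomial degree

The *formal degree* $\deg v$ is 1 at an input, the maximum of the arguments' formal degrees at a sum, and their sum at a product. The formal degree of a circuit is the maximum over its nodes.

Mahajan and Rao [MR] asked whether constant-width circuits of polynomial size and formal degree can be balanced, that is, whether

$$\mathrm{VSC}^0[\deg=n^{O(1)}]\subseteq\mathrm{VNC}^1.$$

The question is also left open in [JS] and [JMR], and I know of no earlier solution. We answer it over infinite fields by combining Theorem 1 with the higher-degree form of (1). Grouping gates by formal degree is a standard device; see the argument that Mahajan [Ma, §3] reports from a talk of Koiran.

**Theorem 5.** *Over a field with more than $d$ elements, a circuit of size $s\ge1$, width at most $w$ and formal degree at most $d$ has an equivalent formula of depth $O(w^2\log(2sd))$.*

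*Proof.* Suppose $P$ has degree at most $m$ in $z$, where $1\le m\le d$. For any set $C$ of $m+1$ field elements, Lagrange interpolation gives

$$
P(z)=\sum_{c\in C}P(c)\prod_{c'\in C\setminus\{c\}}\frac{z-c'}{c-c'}. \tag{2}
$$

View the right side as a formula whose leaves are $z$, constants and the values $P(c)$. It can be arranged to have depth at most

$$1+\lceil\log(m+2)\rceil+\lceil\log(m+1)\rceil\le4\log(2m).$$

Fix $s$ and $d$. Let $\Delta(w)$ be the largest formula depth needed for a node of a circuit with width at most $w$, size at most $s$ and formal degree at most $d$. Then $\Delta(0)=0$, so it suffices to prove, for $w\ge1$, that

$$
\Delta(w)\le\Delta(w-1)+8w\log(2s)+12w\log(2d). \tag{3}
$$

Take a gate $f$ of such a circuit and discard all gates not below it. Every gate other than $f$ now feeds a gate in the next layer. So the largest formal degree in a layer is nondecreasing from layer to layer.

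For $0\le j\le\lceil\log d\rceil$, let *phase $j$* consist of the layers whose largest formal degree lies in $(2^{j-1},2^j]$. Each nonempty phase is an interval of layers. Its *entry gates* are the gates of the layer just before it, if there is one. Below, $\deg$ always refers to this circuit, before any substitution.

**Step 1: within a phase.** *If the entry gates of phase $j$ are replaced by arbitrary constants, every gate in the phase has a formula of depth at most*

$$E:=\Delta(w-1)+8w\log(2s).$$

Call a gate $h$ of the phase *high* if $\deg h>2^{j-1}$, and *low* otherwise. Each layer of the phase contains a high gate, and no low gate has a high argument. So the low gates form a circuit of width at most $w-1$. Replacing gates by constants does not increase formal degrees, so the low gates have formulas of depth at most $\Delta(w-1)$.

No product in the phase has two high arguments, since its formal degree would exceed $2^j$. Hence the high gates form an md circuit when the low gates are treated as new variables. Its treewidth is at most $2w-1$, so Theorem 1 gives formulas of depth at most $8w\log(2s)$. Substituting the formulas for the low gates proves Step 1.

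**Step 2: across phases.** *Every gate $g$ in phase $j$ has a formula of depth at most*

$$
E+4w\bigl(\log(2d)+j+\log\deg g\bigr). \tag{4}
$$

We use induction on $j$. Let $u_1,\dots,u_r$, with $0\le r\le w$, be the entry gates below $g$, in order of nonincreasing formal degree. Put $m_i=\lfloor\deg g/\deg u_i\rfloor$, so that $1\le m_1\le\dots\le m_r\le d$.

Replace each $u_i$ by a new variable $z_i$, and let $P(z_1,\dots,z_r)$ be the polynomial now computed at $g$. Each gate $h$ in the phase has degree at most $\deg h/\deg u_i$ in $z_i$. Indeed, this bound holds at inputs and entry gates, and sums and products preserve it. Thus $P$ has degree at most $m_i$ in $z_i$.

Expand $P$ by (2) in $z_1$, then expand each resulting value in $z_2$, and so on. This gives a formula of depth at most $4w\log(2d)$ whose leaves are constants, values $P(c_1,\dots,c_r)$, and the $z_i$. Substitute the formulas from Step 1 for the values $P(c_1,\dots,c_r)$. Paths through these leaves, and paths ending at constant leaves, then have length at most $E+4w\log(2d)$, which is within (4).

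Leaves labelled $z_i$ are created only in round $i$ of the expansion. By the ordering of the $m_i$, their distance from the output is at most

$$
\sum_{\ell\le i}4\log(2m_\ell)\le4w\log(2m_i)\le4w\bigl(1+\log\deg g-\log\deg u_i\bigr).
$$

The gate $u_i$ lies in an earlier phase, so by induction it has a formula of depth at most

$$E+4w\bigl(\log(2d)+j-1+\log\deg u_i\bigr).$$

Substitute this formula for $z_i$. The last two bounds add up to (4), which proves Step 2.

Finally, take $g=f$. Both $j$ and $\log\deg f$ are at most $\log(2d)$, so (4) gives (3). ∎

In the other direction, Ben-Or and Cleve [BC] showed that a formula of depth $h$ has a width-3 algebraic branching program of length $O(4^h)$. Such a program gives a constant-width circuit of size and formal degree $O(4^h)$. Therefore, over every infinite field,

$$\mathrm{VSC}^0[\deg=n^{O(1)}]=\mathrm{VNC}^1.$$

This does not settle the question over a fixed finite field, nor the broader question in [JS] of whether $\mathrm{VP}[tw=O(1)]\subseteq\mathrm{VNC}^1$.

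## References

- [BC] M. Ben-Or and R. Cleve. Computing algebraic formulas using a constant number of registers. *SIAM J. Comput.* 21 (1992).
- [BGHK] H. L. Bodlaender, J. R. Gilbert, H. Hafsteinsson and T. Kloks. Approximating treewidth, pathwidth, frontsize, and shortest elimination tree. *J. Algorithms* 18 (1995).
- [Br] R. P. Brent. The parallel evaluation of general arithmetic expressions. *J. ACM* 21 (1974).
- [GJ] A. Gál and J.-T. Jang. A generalization of Spira's theorem and circuits with small segregators or separators. SOFSEM 2012; ECCC TR13-093.
- [JMR] M. Jansen, M. Mahajan and B. V. R. Rao. Resource trade-offs in syntactically multilinear arithmetic circuits. *Computational Complexity* 22 (2013).
- [JS] M. Jansen and J. Sarma M.N. Balancing bounded treewidth circuits. arXiv:0910.1427 (2009).
- [Ma] M. Mahajan. Algebraic complexity classes. arXiv:1307.3863 (2013).
- [MP] G. Malod and N. Portier. Characterizing Valiant's algebraic complexity classes. *J. Complexity* 24 (2008).
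- [MR] M. Mahajan and B. V. R. Rao. Arithmetic circuits, syntactic multilinearity, and the limitations of skew formulae. MFCS 2008; ECCC TR08-048.
- [NO] J. Nešetřil and P. Ossona de Mendez. Tree-depth, subgraph coloring and homomorphism bounds. *European J. Combin.* 27 (2006).
- [Ra] R. Raz. Multi-linear formulas for permanent and determinant are of super-polynomial size. *J. ACM* 56 (2009).
- [RS] N. Robertson and P. D. Seymour. Graph minors II: Algorithmic aspects of tree-width. *J. Algorithms* 7 (1986).
- [Sp] P. M. Spira. On time-hardware complexity tradeoffs for Boolean functions. *Proc. 4th Hawaii International Conference on System Sciences* (1971).
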